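\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ct}{\mathrm{cat}}
\newcommand{\hdim}{\mathrm{hdim}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Stable stationarity of motion planners and the range of the Iwase--Sakai conjecture}
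\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwase and Sakai conjectured that an optimal motion planner can be chosen to keep the system at rest whenever the initial and final states agree. We show that every motion planner on a finite complex has this property stably: its restriction to the diagonal becomes trivial after fibrewise suspension. We deduce the conjecture for every finite $(c-1)$-connected complex of topological complexity $n$ and dimension at most $2c(n+1)-4$. This is the whole metastable range, whereas the earlier general result stops where the obstruction groups cease to vanish. The same holds for parametrized topological complexity, and for invariant parametrized topological complexity of free actions of finite groups. The range is optimal up to an additive constant: for each $c\geq 2$ and infinitely many $n$, the conclusion fails in dimension $2c(n+3)-4$.
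\end{abstract}

\maketitle

\section{Introduction}

The \emph{topological complexity} $\TC(X)$, introduced by Farber \cite{Fa}, is the least $n$ such that $X\times X$ is the union of $n+1$ open sets, on each of which the endpoint map
\[
X^I\to X\times X,\qquad \gamma\mapsto(\gamma(0),\gamma(1))
\]
has a continuous section. These sections are the rules by which a system with configuration space $X$ plans its motion. Cohen, Farber and Weinberger \cite{CFW} allowed external conditions, described by a fibration $p\colon E\to B$, and defined the parametrized topological complexity $\TC[p]$. Arora and Daundkar \cite{AD1} added symmetries and defined the invariant parametrized topological complexity $\TC^G[p]$.

\subsection*{The stationary motion planning problem}

None of these definitions prevents a rule from sending a system that is already at its destination around a loop. Equivalently, the open sets must be compressible into the diagonal, or into the saturated diagonal in \cite{AD1}, but the compression may move the diagonal itself. Requiring the system to stay at rest gives the \emph{monoidal topological complexity} $\TC^M(X)$ of Iwase and Sakai \cite{IS}, who conjectured that
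\[
\TC^M(X)=\TC(X)
\]
for all locally finite simplicial complexes.

The main general result is due to Dranishnikov \cite{Dr}. It gives equality when $X$ is $(c-1)$-connected and
\begin{equation}\label{eq:old}
\dim X\leq c(\TC(X)+1)-2 .
\end{equation}
Arora and Daundkar \cite{AD2} replaced dimension by homotopy dimension in \eqref{eq:old}, stated a parametrized conjecture $\TC^M[p]=\TC[p]$, and proved it under the analogous hypothesis. Equality is also known for Lie groups \cite{Dr}, for H-spaces \cite{CGV} and for certain polyhedral products \cite{AG}.

The role of \eqref{eq:old} is as follows. A planner with $n+1$ rules is a section of an $(n+1)$-fold fibrewise join of path spaces. Its restriction to the diagonal is a section of a join of loop spaces, which we call its \emph{defect}. Under \eqref{eq:old}, every section of that join is trivial for dimensional reasons. Beyond \eqref{eq:old} the obstruction groups need not vanish. Our main result shows that the sections which occur as defects are nevertheless very special. It assumes nothing about dimension or connectivity.

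\begin{theoremA}
Let $p\colon E\to B$ be a fibration between finite simplicial complexes. The defect of every parametrized motion planner for $p$ becomes trivial after finitely many fibrewise suspensions.
\end{theoremA}

One consequence is that $\TC[p]$ is bounded below by the cup-length of the pair $(E\times_BE,\Delta E)$ with arbitrary local coefficients. A priori this bounds only $\TC^M[p]$. Another is the following theorem.

\begin{theoremB}
Let $p\colon E\to B$ be a fibration between finite simplicial complexes with $(c-1)$-connected fibres, $c\geq1$. If
\[
\hdim E\leq 2c(\TC[p]+1)-4,
\]
then $\TC^M[p]=\TC[p]$. In particular, the Iwase--Sakai conjecture holds for every finite $(c-1)$-connected complex $X$ with $\dim X\leq 2c(\TC(X)+1)-4$.
\end{theoremB}

This range cannot be substantially enlarged. Theorem B becomes false if $\TC+1$ is replaced by $\TC+3$.

\begin{theoremC}
Let $c\geq2$, and let $n>0$ satisfy $n\equiv-4 \pmod{2^{2c+3}}$. There is a finite $(c-1)$-connected simplicial complex $X$ with
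\[
\dim X=2c(n+3)-4,\qquad \TC(X)=n,\qquad \TC^M(X)=n+1 .
\]
\end{theoremC}

Thus, for fixed $c\geq 2$ and these $n$, the largest dimension up to which the conjecture holds for finite complexes is $2cn+O(1)$.

Carrasquel-Vera, Garc\'ia-Calcines and Vandembroucq \cite{CGV} proved the conjecture for several lower approximations of $\TC$, including those defined by ordinary suspension. Their arguments apply to any map with a homotopy retraction. Theorem A concerns fibrewise suspension, which is what allows us to return to $\TC$ itself, and it has no analogue for general maps with a retraction (Remark \ref{rem:retraction}). Its proof is modelled on Dold's fixed point index \cite{Do}, with loops recorded as in homotopical fixed point theory \cite{CJ,KW}. The upper bound in Theorem C uses Iwase's idea \cite{Iw} that a Hopf invariant which dies under suspension lowers the category of products.

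\subsection*{Outline of the paper}

Section \ref{sec:prelim} fixes the definitions and constructs short paths in the fibres of a fibration. In Section \ref{sec:stable} we prove Theorems A and B and give applications, including one to invariant parametrized topological complexity. In Section \ref{sec:sharp} we prove Theorem C.

\subsection*{Notations and conventions}

All category-type invariants are normalized, so they are one less than in \cite{Fa,AD1}. Fibrations are Hurewicz fibrations, and spaces are compactly generated. We write $\hdim E$ for the least dimension of a CW complex homotopy equivalent to $E$. The constant path at $x$ is $\underline x$, the reverse of $\gamma$ is $\overline\gamma$, and $\gamma\cdot\omega$ is $\gamma$ followed by $\omega$. We suppress the canonical homotopies that reparametrize concatenations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoidal parametrized topological complexity}

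Let $p\colon E\to B$ be a fibration with fibres $E_b$. Let $E^I_B$ be the space of paths that lie in a single fibre. The endpoint map $\Pi\colon E^I_B\to E\times_BE$ is a fibration \cite{CFW}.

\begin{definition}[\cite{CFW,AD2}]
The number $\TC[p]$ is the least $n$ for which $E\times_BE$ has an open cover $U_0,\dots,U_n$ with sections $s_i\colon U_i\to E^I_B$ of $\Pi$. The number $\TC^M[p]$ is defined in the same way, with the further conditions that each $U_i$ contains the diagonal $\Delta E$ and that $s_i(x,x)=\underline x$ for all $x\in E$.
\end{definition}

When $B$ is a point these are $\TC(E)$ and $\TC^M(E)$. On finite CW complexes both are homotopy invariants \cite{Fa,CGV}, and by \cite{Fa,IS,Dr}
\begin{equation}\label{eq:basic}
\TC(X)\leq \ct(X\times X),\qquad \TC(X)\leq\TC^M(X)\leq\TC(X)+1 .
\end{equation}

\subsection{Short paths}

Until the end of Section \ref{sec:stable}, $p\colon E\to B$ is a fibration between finite simplicial complexes, and $E$ is embedded in $\R^N$.

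\begin{lemma}\label{lem:rho}
There is an open neighbourhood $O$ of $\{(p(z),z)\mid z\in E\}$ in $B\times\R^N$ and a map $O\to E$, $(b,u)\mapsto\rho_b(u)$, such that $\rho_b(u)\in E_b$, and $\rho_b(z)=z$ for $z\in E_b$.
\end{lemma}

\begin{proof}
Let $r$ retract a neighbourhood of $E$ onto $E$. For $(b',b)$ near the diagonal of $B$, choose continuously a path from $b'$ to $b$ that is constant when $b'=b$. Since $B$ is metrizable, $p$ has a lifting function that lifts constant paths to constant paths \cite{Hu}. Lift the chosen path from $p(r(u))$ to $b$, starting at $r(u)$, and let $\rho_b(u)$ be the endpoint of the lift.
\end{proof}

By compactness we can choose $0<2\varepsilon<\delta$ such that, for all $b\in B$ and $z\in E_b$,
\[
|u-z|<\delta\ \Longrightarrow\ (b,u)\in O,\qquad
|u-z|<2\varepsilon\ \Longrightarrow\ |\rho_b(u)-z|<\delta .
\]
For $z\in E_b$ and $|u-z|<2\varepsilon$, define the \emph{short path}
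\[
\lambda(u,z)(\tau)=\rho_b\big((1-\tau)u+\tau z\big).
\]
It runs in $E_b$ from $\rho_b(u)$ to $z$, and it stays at distance less than $\delta$ from $z$. Any loop $\omega$ in $E_b$ that is based at $z$ and stays at distance less than $\delta$ from $z$ has the canonical contraction
\begin{equation}\label{eq:contract}
\rho_b\big((1-\tau)\omega+\tau z\big),\qquad \tau\in I .
\end{equation}

By Str\o m's criterion \cite{St}, formula \eqref{eq:contract} shows that the constant loops are included in the space of loops in $E^I_B$ by a closed fibrewise cofibration over $E$. Likewise, the deformation $(x,\lambda(y,x)(\tau))$ of pairs $(x,y)$ near the diagonal shows that $\Delta E\subset E\times_BE$ is a closed cofibration.

\subsection{Fibrewise joins}

Let $\pi\colon\cJ\to E\times_BE$ be the $(n+1)$-fold fibrewise join of $\Pi$. Its points are formal convex combinations $\xi=\sum_{i=0}^nt_i\gamma_i$ of paths with common endpoints. We write $\xi\cdot\omega=\sum t_i(\gamma_i\cdot\omega)$, and similarly on the left.

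\begin{definition}
A \emph{planner of order $n$} is a section $\sigma=\sum_{i=0}^n t_is_i$ of $\cJ$. Here the $s_i$ are sections of $\Pi$ over an open cover $\{U_i\}$, and $\{t_i\}$ is a partition of unity with $\operatorname{supp}t_i\subset U_i$.
\end{definition}

Such a planner exists exactly when $\TC[p]\leq n$. Let $\cL\to E$ be the restriction of $\cJ$ to the diagonal. Its fibre over $x\in E_b$ is the join of $n+1$ copies of $\Omega_xE_b$. It has the \emph{stationary section} $\sigma_0(x)=\sum\frac1{n+1}\underline x$. The \emph{defect} of a planner $\sigma$ is the section $\sigma_\Delta(x)=\sigma(x,x)$ of $\cL$.

Consider the subspace
\[
\cK=\Big\{\textstyle\sum t_i\gamma_i\in\cL\ \Big|\ t_0=0\text{ or }\gamma_0\text{ is constant}\Big\}.
\]
It is the fibrewise cone on the face $t_0=0$, and it contains $\sigma_0$. Its inclusion is a closed fibrewise cofibration, because that of the constant loops is. Let $\overline\cL$ be obtained from $\cL$ by collapsing each fibre of $\cK$ to a point. Then $\overline\cL\to E$ is a fibrewise well-pointed fibration, and $\cL\to\overline\cL$ is a fibrewise homotopy equivalence that takes $\sigma_0$ to the base section. For these standard properties of fibrewise constructions see \cite{CJ} and \cite[Chapter 8]{MS}.

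\section{Stable stationarity}\label{sec:stable}

\subsection{The defect is stably trivial}

Write $S^N=\R^N\cup\{\infty\}$. The following is the precise form of Theorem A.

\begin{theorem}\label{thm:stable}
For every planner $\sigma$, the map
\[
E\times S^N\to S^N\wedge_E\overline\cL,\qquad (x,u)\mapsto u\wedge\sigma(x,x)
\]
is null-homotopic through fibrewise pointed maps over $E$.
\end{theorem}

The idea is to let the suspension coordinate $u$ select a second point $\rho(u)$ of the fibre. The diagonal then appears as the solution set of the equation $u=x$. The planner supplies a path from $x$ to $\rho(u)$, and along it we deform this equation into $u=\rho(u)$.

\begin{proof}
Abbreviate $\rho_{p(x)}(u)$ to $\rho u$. Let $\theta\colon S^N\to S^N$ be a pointed map, homotopic to the identity, that sends every $v$ with $|v|\geq\varepsilon$ to $\infty$. A formula beginning with $\theta(u-z)$ denotes the base point when $|u-z|\geq\varepsilon$.

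\emph{Step 1.} Translating $u$ and deforming the identity to $\theta$, we may replace the given map by $\theta(u-x)\wedge\sigma(x,x)$. For $|u-x|<2\varepsilon$ put $y_\tau=\lambda(u,x)(\tau)$. As $\tau$ decreases from $1$ to $0$, the homotopy
\[
\theta(u-x)\wedge\Big(\sigma(x,y_\tau)\cdot\lambda(u,x)|_{[\tau,1]}\Big)
\]
takes this map to
\begin{equation}\label{eq:step1}
\theta(u-x)\wedge\Big(\sigma(x,\rho u)\cdot\lambda(u,x)\Big).
\end{equation}

\emph{Step 2.} Write $\sigma(x,\rho u)=\sum t_i\gamma_i$. Each $\gamma_i$ runs from $x$ to $\rho u$ in $E_{p(x)}$. For $\tau\in I$ consider
\begin{equation}\label{eq:step2}
\theta\big(u-\gamma_0(\tau)\big)\wedge\sum_i t_i\Big(\gamma_i\cdot\lambda\big(u,\gamma_0(\tau)\big)\cdot\overline{\gamma_0|_{[0,\tau]}}\Big).
\end{equation}
Each path in this sum is a loop at $x$. The formula is defined and continuous on the open set of $(x,u,\tau)$ where
\[
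(p(x),u)\in O,\qquad (x,\rho u)\in U_0,\qquad |u-\gamma_0(\tau)|<2\varepsilon .
\]
Its value is the base point when $t_0=0$, by the definition of $\cK$. Hence it differs from the base point only within the subset where
\[
\operatorname{dist}(u,E_{p(x)})\leq\varepsilon,\qquad (x,\rho u)\in\operatorname{supp}t_0,\qquad |u-\gamma_0(\tau)|\leq\varepsilon .
\]
This subset is compact, since $E$ is. Extending by the base point therefore gives a fibrewise pointed homotopy defined on all of $E\times S^N$. At $\tau=0$ it is \eqref{eq:step1}. At $\tau=1$ it is
\begin{equation}\label{eq:step3}
\theta(u-\rho u)\wedge\sum_i t_i\big(\gamma_i\cdot\lambda(u,\rho u)\cdot\overline{\gamma_0}\big).
\end{equation}

\emph{Step 3.} The path $\lambda(u,\rho u)$ is a loop at $\rho u$ to which \eqref{eq:contract} applies. In the term $i=0$ of \eqref{eq:step3}, contract this loop, and then contract $\gamma_0\cdot\overline{\gamma_0}$ along itself. This homotopy extends by the base point as in Step 2. At its end the loop with index $0$ is constant. The sum then lies in $\cK$, so the map is the base section.
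\end{proof}

\subsection{The metastable range}

The next theorem contains Theorem B.

\begin{theorem}\label{thm:meta}
Suppose that the fibres of $p$ are $(c-1)$-connected and that $\hdim E\leq 2c(n+1)-4$. Then every planner of order $n$ is fibrewise homotopic to a section of $\cJ$ that equals $\sigma_0$ on the diagonal. In particular, $\TC[p]\leq n$ implies $\TC^M[p]\leq n$.
\end{theorem}

\begin{proof}
Put $\ell=c(n+1)-2$, so that $\hdim E\leq2\ell$. A join of $n+1$ spaces, each $(c-2)$-connected, is $\ell$-connected. By Freudenthal's theorem, the map of fibrations
\[
\overline\cL\to\Omega^N_E\big(S^N\wedge_E\overline\cL\big)
\]
is $(2\ell+1)$-connected on each fibre. Since $\hdim E\leq2\ell$, it is injective on fibrewise homotopy classes of sections. By Theorem \ref{thm:stable}, the defect $\sigma_\Delta$ is therefore fibrewise homotopic to $\sigma_0$.

The inclusion of the diagonal is a closed cofibration and $\pi$ is a fibration. So this homotopy extends to a fibrewise homotopy of $\sigma$ \cite{St}. Write the resulting section as $\sum t_i\gamma_i$. The open sets $\{t_i>0\}$ cover $E\times_BE$ and contain the diagonal. On them the $\gamma_i$ are sections of $\Pi$, and they assign constant paths to points of the diagonal.
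\end{proof}

\begin{corollary}
The equality $\TC^M(X)=\TC(X)$ holds for a finite connected complex $X$ in each of the following cases.
\begin{enumerate}
\item $X$ is $(c-1)$-connected and $\dim X\leq 6c-4$. This includes all simply connected finite complexes of dimension at most $8$.
\item $\ct(X)\geq\frac12\dim X+1$. This includes all closed aspherical manifolds of dimension at least $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), Theorem B applies if $\TC(X)\geq2$. Otherwise $X$ is contractible or homotopy equivalent to an odd sphere \cite{GLO}, and the equality is known \cite{Dr}. In case (2), use $\TC(X)\geq\ct(X)$ and Theorem B with $c=1$.
\end{proof}

\subsection{A cohomological lower bound}

The following bound has no dimension hypothesis. It is stronger in form than the usual zero-divisor bound, because the product need only be non-zero in the relative group.

\begin{corollary}\label{cor:cup}
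Let $A_0,\dots,A_n$ be local systems on $E\times_BE$, and let $v_i\in H^*(E\times_BE,\Delta E;A_i)$. If
\[
v=v_0\smile\dots\smile v_n\neq0\quad\text{in } H^*(E\times_BE,\Delta E;A_0\otimes\dots\otimes A_n),
\]
then $\TC[p]>n$.
\end{corollary}

\begin{proof}
Suppose that $\sigma$ is a planner of order $n$. The open sets $\{t_i>0\}$ cover $\cJ$, and $\sigma_0$ is a homotopy equivalence from $E$ to each of them. Hence every product of $n+1$ classes in $H^*(\cJ,\sigma_0E)$ vanishes. The exact sequence of the triple $(\cJ,\cL,\sigma_0E)$ then shows that $\pi^*v$ is the coboundary of a class
\[
v'\in H^*(\cL,\sigma_0E)\cong H^*(\overline\cL,E).
\]
So $v=\sigma^*\pi^*v$ is the coboundary of $\sigma_\Delta^*v'$. The coefficients of $v'$ are pulled back from $E$. Thus the fibrewise suspension isomorphism and Theorem \ref{thm:stable} give $\sigma_\Delta^*v'=0$, and $v=0$.
\end{proof}

\begin{remark}\label{rem:retraction}
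The analogue of Corollary \ref{cor:cup} fails for general maps with a homotopy retraction. Let $w\colon S^1\to S^1\vee S^1$ represent $bab^{-1}a^{-2}$. It has a homotopy retraction, because the exponent sum of $a$ is $-1$. Its sectional category is at most $\ct(S^1\vee S^1)=1$. Its mapping cone is an aspherical presentation complex of a Baumslag--Solitar group of cohomological dimension $2$. The Berstein class of that group has non-zero square \cite{DR}, which gives a non-zero product of two relative classes.
\end{remark}

\subsection{Invariant parametrized topological complexity}

For a $G$-fibration $p$, the number $\TC^G[p]$ of \cite{AD1} is the $(G\times G)$-equivariant sectional category of
\[
\Psi\colon E^I_B\times_{E/G}E^I_B\to E\times_{B/G}E,\qquad (\gamma,\gamma')\mapsto(\gamma(0),\gamma'(1)).
\]
The saturated diagonal is $E\times_{E/G}E$.

\begin{corollary}
Let a finite group $G$ act simplicially on $E$ and $B$, and freely on $B$. Let $p$ be a $G$-fibration with $(c-1)$-connected fibres, and put $n=\TC^G[p]$. If $\dim E\leq 2c(n+1)-4$, then $E\times_{B/G}E$ is covered by $n+1$ invariant open neighbourhoods of the saturated diagonal, with equivariant sections of $\Psi$ that consist of constant paths on the saturated diagonal.
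\end{corollary}

\begin{proof}
By \cite[Section 4.3]{AD1}, the orbit map $\overline p\colon E/G\to B/G$ is a fibration with $\TC[\overline p]=n$. It has the same fibres as $p$, so Theorem B gives $\TC^M[\overline p]=n$. Pull back the corresponding cover to $E\times_{B/G}E$. For a pair $(x,y)$ in one of its sets, take the assigned path from $Gx$ to $Gy$. Lift its first half to a path starting at $x$, and its second half to a path ending at $y$. These lifts lie in fibres of $p$, because $B\to B/G$ is a covering. They form the required section.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

Fix $c$ and $n$ as in Theorem C, and put
\[
a=n/2,\quad k=2c+3,\quad d=(a+1)c-1,\quad m=2d-1,\quad q=2m+k-2 .
\]
Then $a\geq 2^{k-1}-2\geq k\geq 7$ and $q+1=2c(n+3)-4$. By Theorem A, a defect that cannot be removed must come from a stably trivial map. We first choose one.

\subsection{The complexes}

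\begin{lemma}\label{lem:zeta}
There is a map $\zeta\colon S^q\to S^m$ with the following properties.
\begin{enumerate}
\item $\zeta$ is a $k$-fold suspension.
\item $\Sigma^k\zeta$ is null-homotopic.
\item No odd multiple of $\Sigma^{c+1}\zeta$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=m+k-1=(n+4)c-1$. Since $2^k$ divides $M+1$, the Hurwitz--Radon theorem gives at least $2k-1$ independent vector fields on $S^M$. Up to sign, the Whitehead square $[\iota_M,\iota_M]$ is the image under $J$ of the clutching class of the tangent bundle. It is therefore a $(2k-1)$-fold suspension, say $\Sigma^{2k-1}\zeta_0$; see \cite{Ja}. Put $\zeta=\Sigma^k\zeta_0$.

Then $\Sigma^{k-1}\zeta=[\iota_M,\iota_M]$. This class suspends to zero. It has order exactly $2$, since $M$ is odd and $M\neq1,3,7$ \cite{Ad}. As $c+1\leq k-1$, the three properties follow.
\end{proof}

Let $\Lambda=\Lambda_1\sqcup\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ have $a+1$ elements each. For $\nu=1,2$, let $P_\nu=\prod_{i\in\Lambda_\nu}S^c$ with the product cell structure, and let $K_\nu$ be its $ac$-skeleton. The top cell of $P_\nu$ is a disc $D_\nu$ with boundary $S_\nu\cong S^d$, attached by a map $w_\nu\colon S_\nu\to K_\nu$. Define
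\[
X_0=K_1\vee K_2\vee S^c,\qquad \beta=[w_1,w_2]\colon S^m\to X_0,\qquad X=X_0\cup_{\beta\zeta}e^{q+1}.
\]
This complex is $(c-1)$-connected and has dimension $2c(n+3)-4$. We show that $\ct(X\times X)\leq n$ and that $\TC^M(X)>n$.

\subsection{The upper bound}

Let $C_\zeta=S^m\cup_\zeta D^{q+1}$, with inclusion $\iota\colon S^m\to C_\zeta$. Put $Y=X_0\vee C_\zeta$, and let $h\colon S^m\to X_0\vee S^m\subset Y$ represent $\beta-\iota$. Define
\[
X'=Y\cup_hD^{m+1},\qquad \widehat X=Y\cup_{h\zeta}D^{q+1}.
\]
Let $f\colon\widehat X\to X'$ be the identity on $Y$ and the cone $C\zeta\colon D^{q+1}\to D^{m+1}$ on the last cell.

\begin{lemma}\label{lem:dominate}
There is a map $g\colon X\to\widehat X$ such that $fg$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Since $\zeta$ is a suspension, $\beta\zeta=h\zeta+\iota\zeta$ in $\pi_q(X_0\vee S^m)$. So the inclusion of $X_0$ extends to a map $g$ that sends $e^{q+1}$, on cellular chains, to the sum of the two $(q+1)$-cells of $\widehat X$. The homology of $(X',X_0)$ is a single copy of $\Z$, generated by the top cell of $C_\zeta$. On chains, $f$ fixes this cell and kills the other one. Thus $fg$ is a homology equivalence of simply connected complexes.
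\end{proof}

Assign weights to the cells of $X'$ as follows. A cell of $X_0$ of dimension $ic$ has weight $i$. The two positive-dimensional cells of $C_\zeta$ have weights $1$ and $2$. The last cell has weight $a+1$. Every cell is attached to cells of smaller weight.

Let $Y^-$ be the union of the cells of weight less than $a$. Then $Y$ is obtained from $Y^-$ by attaching cells of dimension $ac\geq k$. The subcomplex
\[
T=(X'\times Y^-)\cup(Y\times Y)\cup(Y^-\times X')
\]
consists of product cells of total weight at most $2a$. It is built from a point by $2a$ rounds of cell attachments, so $\ct(T)\leq n$.

\begin{definition}
A CW pair $(V,V_0)$ is \emph{negligible} if $1\times C\zeta\colon V\times D^{q+1}\to V\times D^{m+1}$ can be deformed into
\[
Q=(V\times S^m)\cup(V_0\times D^{m+1})
\]
relative to $(V\times S^q)\cup(V_0\times D^{q+1})$.
\end{definition}

\begin{lemma}\label{lem:negligible}
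The pairs $(Y,Y^-)$, $(C_\zeta,*)$ and $(\widehat X,Y^-)$ are negligible.
\end{lemma}

\begin{proof}
First take $(V,V_0)=(CA,A)$, where $A$ is a $(k-1)$-fold suspension. The restriction of $1\times C\zeta$ to $(CA\times S^q)\cup(A\times D^{q+1})$, as a map to $Q$, is equivalent to
\[
1\wedge\zeta\colon\Sigma A\wedge S^q\to\Sigma A\wedge S^m .
\]
This is null-homotopic by Lemma \ref{lem:zeta}(2), so it extends to a map $CA\times D^{q+1}\to Q$. The extension is homotopic to $1\times C\zeta$ relative to that subspace, because $CA\times D^{m+1}$ is contractible. Hence $(CA,A)$ is negligible. So is any pair obtained by attaching such cones. This covers $(Y,Y^-)$ and, by Lemma \ref{lem:zeta}(1), also $(C_\zeta,*)$.

Now take $(V,V_0)=(\widehat X,Y^-)$. Let $\cE\to V$ be the mapping path fibration of the projection $Q\to V$. For $v\in V$, the map $\zeta$ defines a map $S^q\to\cE_v$. Let $\cM\to V$ be the fibration whose fibre over $v$ is the space of extensions of this map to $D^{q+1}$. Over $V_0$, the map $C\zeta$ gives a canonical section of $\cM$. The fibre over the base point is therefore homotopy equivalent to $\Omega^{q+1}\cE_*$.

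A section of $\cM$ is a map $V\times D^{q+1}\to Q$ together with a homotopy from its $V$-coordinate to the projection, both standard on $V\times S^q$. As $D^{m+1}$ is convex, $(V,V_0)$ is negligible exactly when the canonical section extends over $V$. For the same reason, every map from a negligible pair to $(V,V_0)$ lifts to $\cM$, canonically on the subspace.

The canonical section thus extends to a section $\mu$ over $Y$. The space $\widehat X$ is the pushout of $Y\xleftarrow{h}S^m\xrightarrow{\iota}C_\zeta$. Let $\cM'$ be the pullback of $\cM$ to $C_\zeta$. It remains to extend the section $\mu h$ of $\cM'$ from $S^m$ to $C_\zeta$.

Since $(C_\zeta,*)$ is negligible, $\cM'$ has a section $\mu'$ that agrees with $\mu h$ at the base point. In $\pi_m(\cM')$ we have $\mu h=\mu'\iota+\xi$, where $\xi$ comes from the fibre $\Omega^{q+1}\cE_*$. The composite $\xi\zeta$ vanishes, since its adjoint factors through $\Sigma^{q+1}\zeta$. Also $\iota\zeta=0$. As $\zeta$ is a suspension, it follows that $\mu h\zeta=0$ in $\pi_q(\cM')$.

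The obstruction to extending $\mu h$ lies in $\pi_q$ of the fibre, and it maps to $\mu h\zeta$. The homomorphism from $\pi_q$ of the fibre to $\pi_q(\cM')$ is injective, because $\cM'$ has a section. So the obstruction vanishes.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\ct(X\times X)\leq n$.
\end{proposition}

\begin{proof}
Since $(\widehat X,Y^-)$ is negligible, the map $1\times f\colon\widehat X\times\widehat X\to\widehat X\times X'$ deforms into
\[
(\widehat X\times Y)\cup(Y^-\times X').
\]
The map $f\times1$ sends the second piece into $T$. Since $(Y,Y^-)$ is negligible, its restriction to the first piece deforms into $(Y\times Y)\cup(X'\times Y^-)$, relative to $Y\times Y$. The two pieces meet inside $Y\times Y$. So $f\times f$ deforms into $T$. By Lemma \ref{lem:dominate}, $T$ dominates $X\times X$.
\end{proof}

\subsection{The lower bound}

Suppose, for a contradiction, that $\sigma$ is a planner of order $n$ on $X$ whose local sections assign constant paths to points of the diagonal. In this subsection homology has coefficients in $\Z/2$.

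Put $Z'=P_1\vee P_2$ and $Z=Z'\vee S^c$, so that $X_0\subset Z$. Let
\[
C=(S_1\vee S_2)\cup_{[\iota_1,\iota_2]\zeta}e^{q+1}.
\]
Then $X$ is the pushout of $X_0\leftarrow S_1\vee S_2\to C$. Write $w\colon C\to X$ for the resulting map. The inclusion of $S_1\vee S_2$ in the contractible space $D_1\vee D_2$ extends over $C$. Composing with the characteristic maps of the $D_\nu$, we extend the inclusion $X_0\subset Z$ to a map $\varphi\colon X\to Z$. The linear contraction of $D_1\vee D_2$ gives, for each $x\in C$, a path $\alpha_x$ in $Z'$ from the base point to $\varphi w(x)$.

Let $F$ and $F'$ be the $(n+1)$-fold joins of $\Omega Z$ and $\Omega Z'$. Let $W$ be the quotient of $F'$ by the face $t_0=0$. For $\xi\in F$, denote by $\langle\xi\rangle\in W$ its image under the retraction $Z\to Z'$ followed by this quotient. Define
\[
\Phi\colon C\times C\to F,\qquad \Phi(x,y)=\alpha_x\cdot\varphi\sigma(wx,wy)\cdot\overline{\alpha_y}.
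\]

The face $t_0=0$ is null-homotopic in $F'$. Hence $W$ is homotopy equivalent to the wedge of $F'$ and the suspension of that face, and $\widetilde H_*(F')\to\widetilde H_*(W)$ is injective. Moreover $\Sigma\Omega Z'$ is a wedge of spheres, by the James splitting and the standard equivalence
\[
\Omega(P_1\vee P_2)\simeq\Omega P_1\times\Omega P_2\times\Omega(\Omega P_1*\Omega P_2).
\]
So $W$ is homotopy equivalent to a simply connected wedge of spheres. We may therefore regard $\langle\Phi\rangle\colon C\times C\to W$ as a pointed map.

\begin{lemma}\label{lem:axes}
The map $\langle\Phi\rangle$ is null-homotopic on the diagonal of $C\times C$. Its $c$-fold suspension is null-homotopic on $\Sigma^c(C\vee C)$.
\end{lemma}

\begin{proof}
In $\Phi(x,x)$ all $n+1$ loops are the same. Moving the coefficients $t_i$ linearly to $(0,\dots,0,1)$ proves the first claim.

Put $\chi(x)=\Phi(x,*)$. For a path $\omega$ in the wedge summand $S^c$, running from a point $y$ to the base point, we can form $\alpha_x\cdot\varphi\sigma(wx,y)\cdot\omega\in F$. The space of such paths is contractible. So the two maps
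\begin{equation}\label{eq:invariant}
(x,\omega)\mapsto\chi(x)\cdot\omega\qquad\text{and}\qquad(x,\omega)\mapsto\chi(x)
\end{equation}
from $C\times\Omega S^c$ to $F$ are homotopic.

Let $\kappa\colon Z\to S^c$ collapse $Z'$. Define
\[
\Theta\colon F\to\Omega(W\wedge S^c),\qquad \Theta(\xi)(\tau)=\langle\xi\rangle\wedge\kappa(\gamma_0(\tau))\quad\text{for }\xi=\textstyle\sum t_i\gamma_i .
\]
This is well defined, because $\langle\xi\rangle$ is the base point when $t_0=0$. A loop $\omega$ in $S^c$ becomes constant in $Z'$. Hence $\Theta(\xi\cdot\omega)$ is, up to reparametrization, the concatenation of $\Theta(\xi)$ and the loop $\langle\xi\rangle\wedge\omega$.

Apply $\Theta$ to \eqref{eq:invariant}, and cancel in the group of homotopy classes of maps into $\Omega(W\wedge S^c)$. We find that $(x,\omega)\mapsto\langle\chi(x)\rangle\wedge\omega$ is null-homotopic. Restricting to $S^{c-1}\subset\Omega S^c$ and taking adjoints, we see that
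\[
(C\times S^{c-1})_+\wedge S^1\longrightarrow C\wedge S^c\xrightarrow{\ \langle\chi\rangle\wedge1\ }W\wedge S^c
\]
is null-homotopic. The first arrow has a right homotopy inverse, so $\Sigma^c\langle\chi\rangle$ is null-homotopic. The same argument, with multiplication on the left, applies to $\Phi(*,y)$.
\end{proof}

\begin{lemma}\label{lem:homology}
The class $\langle\Phi\rangle_*\big([S_1\times S_2]+[S_2\times S_1]\big)\in H_{2d}(W)$ is non-zero.
\end{lemma}

\begin{proof}
It suffices to compute in $F'$. Let $\phi_{12},\phi_{21}\in H_{2d}(F')$ be the images of the two classes. For $i\in\Lambda$, let $x_i\in H_{c-1}(\Omega Z')$ correspond to the $i$-th sphere. Up to a shift in degree,
\[
\widetilde H_*(F')=\widetilde H_*(\Omega Z')^{\otimes(n+1)} .
\]
The loop space acts diagonally on the right, so each primitive class $x_j$ acts as a derivation. For $j\in\Lambda$ put
\[
o_j=\sum x_{i_0}\otimes\dots\otimes x_{i_n},
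\]
where the sum runs over all orderings $(i_0,\dots,i_n)$ of $\Lambda\setminus\{j\}$. We claim that
\begin{equation}\label{eq:phi}
\phi_{12}=\sum_{j\in\Lambda_2}o_j\cdot x_j .
\end{equation}

Restrict the $(n+1)$-fold join of the endpoint fibration of $Z'$ to $P=P_1\times P_2\subset Z'\times Z'$. The planner gives a section over $K_1\times K_2$. The fibre $F'$ is $((n+1)c-2)$-connected, so the section extends over the $nc$-skeleton $L$ of $P$.

The next skeleton $L'$ has one further cell $e_j$, of dimension $(n+1)c$, for each $j\in\Lambda$. It is the product of all the spheres except the $j$-th. There are no cells of dimension $(n+1)c-1$, so the obstruction cochain is determined by the primary obstruction class. By Schwarz \cite[Theorem 1]{Sc}, this class is the $(n+1)$-st cup power of the primary obstruction of the endpoint fibration. Modulo $2$, the latter restricts on $P$ to $\sum_iu_i\otimes x_i$, where $u_i\in H^c(P)$ is dual to the $i$-th sphere. Thus the obstruction on $e_j$ has Hurewicz image $o_j$.

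Let $\widetilde P\to P$ be the product of the based path fibrations of the spheres. We use paths starting at the base point for $i\in\Lambda_1$, and paths ending there for $i\in\Lambda_2$. Denote preimages by tildes. Concatenating these paths with the section gives a map $\widetilde\sigma\colon\widetilde L\to F'$. Up to homotopy it commutes with right multiplication by $\Omega P_2$.

Let $y_i$ be the degree $c$ class of the $i$-th path space, relative to its loop space, with $\partial y_i=x_i$. Put $\widetilde e_j=\prod_{i\neq j}y_i\in H_*(\widetilde L',\widetilde L)$. By the definition of the obstruction cochain, $\widetilde\sigma_*\partial\widetilde e_j=o_j$.

The paths $\alpha_x$ and $\overline{\alpha_y}$ lift $S_1$ and $S_2$ to $\widetilde K_1$ and $\widetilde K_2$. These lifts extend over the top cells, so they represent $\partial\prod_{i\in\Lambda_\nu}y_i$ for $\nu=1,2$. Hence the lift of $S_1\times S_2$ represents the boundary of
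\[
\Big(\prod_{i\in\Lambda_1}y_i\Big)\times\partial\Big(\prod_{i\in\Lambda_2}y_i\Big)=\sum_{j\in\Lambda_2}\widetilde e_j\cdot x_j\ \in\ H_*(\widetilde L',\widetilde L).
\]
Applying $\widetilde\sigma_*\partial$ proves \eqref{eq:phi}.

Exchanging $P_1$ and $P_2$ gives $\phi_{21}=\sum_{j\in\Lambda_1}o_j\cdot x_j$. Therefore
\[
\phi_{12}+\phi_{21}=\sum_{j\in\Lambda}o_j\cdot x_j .
\]
Choose $i\in\Lambda_1$, $j\in\Lambda_2$ and an ordering $(i_1,\dots,i_n)$ of the remaining indices. The part of this sum whose last $n$ tensor factors are $x_{i_1},\dots,x_{i_n}$ is
\[
(x_ix_j+x_jx_i)\otimes x_{i_1}\otimes\dots\otimes x_{i_n}.
\]
It is non-zero, because $Z'$ retracts onto the wedge of the $i$-th and $j$-th spheres, whose loop homology is a free algebra on $x_i$ and $x_j$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\TC^M(X)>n$.
\end{proposition}

\begin{proof}
We continue with the planner $\sigma$. By Lemma \ref{lem:axes}, the map $\Sigma^c\langle\Phi\rangle$ factors up to homotopy through a map
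\[
\overline\Phi\colon\Sigma^c(C\wedge C)\to\Sigma^cW,
\]
and $\overline\Phi\circ\Sigma^c\overline\Delta$ is null-homotopic. Here $\overline\Delta\colon C\to C\wedge C$ is the reduced diagonal.

The reduced diagonal of the mapping cone of a map between suspensions is the pinch map followed by the Hopf invariant of that map. This Hopf invariant is natural under precomposition with suspensions \cite[Sections 2 and 5]{BS}. Since $\zeta$ is a suspension, $\overline\Delta$ is homotopic to
\[
C\longrightarrow S^{q+1}\xrightarrow{\ \Sigma\zeta\ }S^{2d}\xrightarrow{\ \psi\ }C\wedge C,
\]
where $\psi$ is the Hopf invariant of $[\iota_1,\iota_2]$. The mapping cone of $[\iota_1,\iota_2]$ is $S_1\times S_2$, so
\[
\psi_*[S^{2d}]=[S_1\wedge S_2]+[S_2\wedge S_1].
\]

The attaching map of the top cell of $C$ suspends to zero. The suspended pinch map therefore has a right homotopy inverse, and we conclude that
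\[
\overline\Phi\circ\Sigma^c\psi\circ\Sigma^{c+1}\zeta\simeq * .
\]
By Lemma \ref{lem:homology}, $\overline\Phi\circ\Sigma^c\psi$ is non-zero on mod $2$ homology. As $\Sigma^cW$ is a wedge of spheres, its projection to one of them has odd degree. Hence an odd multiple of $\Sigma^{c+1}\zeta$ is null-homotopic. This contradicts Lemma \ref{lem:zeta}(3).
\end{proof}

\begin{proof}[Proof of Theorem C]
Propositions \ref{prop:upper} and \ref{prop:lower}, together with \eqref{eq:basic}, give $\TC(X)=n$ and $\TC^M(X)=n+1$. A finite CW complex is homotopy equivalent to a finite simplicial complex of the same dimension.
\end{proof}

\begin{remark}
Theorems B and C leave open the dimensions strictly between $2c(n+1)-4$ and $2c(n+3)-4$, and sharpness is proved only for $c\geq2$ and the stated values of $n$. They do not decide the conjecture for closed manifolds outside the metastable range. The proof of Theorem A uses the compactness of $E$, and we do not know whether that theorem holds for infinite complexes.
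\end{remark}

\end{document}
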